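\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{\varnothing}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\FM}{FM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the uniqueness of the phase transition for frogs with drift on general trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We ask whether a stronger drift toward the root can destroy recurrence of the one-per-site frog model on a tree. Using a differential inequality for pivotal frogs, we prove that it cannot if every vertex has at least $20$ children. No regularity of the tree is assumed, and the degrees may be unbounded. We also construct a tree of bounded degree, with leaves, on which it can.
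\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb T$ be an infinite, locally finite tree with root $\rt$, and let $p\in(0,1)$. The frog model $\FM(\mathbb T,p)$ starts with one frog on each vertex, and only the frog at $\rt$ is awake. At each step, an awake frog moves to the parent of its position with probability $p$, and otherwise to a uniformly chosen child. From the root it always moves to a uniform child, and from a leaf always to the parent. A sleeping frog wakes when its vertex is first visited, and all moves are independent. Let $V$ be the number of visits to the root, including the one at time $0$. We call the model \emph{transient} if $V<\infty$ almost surely, and \emph{recurrent} otherwise. On the $d$-ary tree $\mathbb T_d$ we have $P(V=\infty)\in\{0,1\}$ \cite{KZ,BFJJT}, so recurrence there means that $V=\infty$ almost surely. On general trees frog models need not obey such a law \cite{MR}.

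Hoffman, Johnson and Junge \cite{HJJ1} showed that with simple random walks the model on $\mathbb T_d$ is recurrent for $d=2$ and transient for $d\ge5$. Beckman, Frank, Jiang, Junge and Tang \cite{BFJJT} introduced
\[
p_d=\inf\{p:\FM(\mathbb T_d,p)\text{ is recurrent}\}
\]
and proved $(2-\sqrt2)/4\le p_d\le0.4155$. Guo, Tang and Wei \cite{GTW} obtained the best uniform bound, $p_d\le1/3$. Bailey, Junge and Liu \cite{BJL} then proved that $p_d\le5/17$ for $d\ge3$ and that $\limsup p_d\le1/6$. Further bounds appear in \cite{Mathews}.

These results bound an infimum, but they do not show that it is a threshold. A larger $p$ helps each frog to return, and it also turns frogs away from the sleeping frogs below them. It was pointed out in \cite{BFJJT} that the model might pass between the two phases several times as $p$ grows. The number of visits is conjectured to increase stochastically with $p$ on $\mathbb T_d$; see \cite{BJL,Mathews}. The recurrence proofs in these papers work with a strictly smaller process, so they cannot compare the true models at two nearby drifts. Our main theorem makes this comparison, on trees with no symmetry at all.

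\begin{thm}\label{thm:main}
Suppose that every vertex of $\mathbb T$ has at least $20$ children. Then for all $0<p<p'<1$,
\[
P_{p'}(V=\infty)\ge\tfrac1{12}P_p(V=\infty)
\qquad\text{and}\qquad
\E_{p'}V\ge\tfrac1{12}\E_pV .
\]
There is a number $p_c(\mathbb T)\le2/7$ such that $\FM(\mathbb T,p)$ is transient for every $p<p_c(\mathbb T)$ and recurrent for every $p>p_c(\mathbb T)$.
\end{thm}

The theorem applies, for example, to every realization of a Galton--Watson tree whose offspring numbers are at least $20$, with no moment assumption. It also applies to $\mathbb T_d$ for $d\ge20$, where $p_c=p_d$. Some hypothesis on the tree is necessary.

\begin{thm}\label{thm:example}
There is a tree $\mathbb T$ of bounded degree such that $\FM(\mathbb T,p)$ is recurrent for $p=1/100$, transient for $p=1/10$, and recurrent for $p\ge1/2$.
\end{thm}

\begin{remark}
The tree in Theorem~\ref{thm:example} has leaves. We expect a single transition on every tree without leaves, but we have not proved this. In particular, Theorem~\ref{thm:main} does not cover $\mathbb T_d$ for $d<20$. We also do not prove stochastic monotonicity of $V$, or the conjecture $p_{d+1}\le p_d$ of \cite{BFJJT,GTW}.
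\end{remark}

\subsection{Proof Strategy}
Write $q=1-p$ and $\rho=p/q$, so that $p=2/7$ corresponds to $\rho=2/5$. Until Section~\ref{sec:example}, every vertex has at least $20$ children. Theorem~\ref{thm:main} rests on two propositions.

\begin{prop}\label{prop:compare}
For $0<p<p'\le2/7$ and $s\in(0,1)$,
\[
1-\E_{p'}(1-s)^V\ge e^{-6(\rho'-\rho)}\bigl(1-\E_p(1-s)^V\bigr),
\qquad\text{where }\rho'=\frac{p'}{1-p'} .
\]
\end{prop}

\begin{prop}\label{prop:rec}
For $p\ge2/7$ we have $V=\infty$ almost surely.
\end{prop}

As $s\downarrow0$, the quantity $1-\E(1-s)^V$ tends to $P(V=\infty)$, and its ratio to $s$ tends to $\E V$. Since $e^{-12/5}>1/12$, the two propositions imply Theorem~\ref{thm:main}.

Most of the work goes into Proposition~\ref{prop:compare}. In Section~\ref{sec:derivative} we differentiate a truncated version of $1-\E(1-s)^V$ in $\rho$. We condition on the set $B$ of frogs whose awakening would lead to a marked visit to the root. The derivative then splits into a gain at each awakened frog and a loss at each place where a frog could hit $B$. In Section~\ref{sec:inequality} we redistribute these terms so that every vertex other than the root makes a nonnegative contribution. A visited vertex launches at least two walkers, its own frog and its visitor. These either wake further frogs or have a chance to hit $B$, and two different counts of pivotal frogs let us take credit for both outcomes.

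Russo's formula has been applied to the density and lifespan of frogs in \cite{ARHS}. Conditioning on the set of sites connected to the target is borrowed from percolation; see \cite{DCT}. In those settings the derivative is a sum of nonnegative terms, whereas here its sign is the whole difficulty. Proposition~\ref{prop:rec}, proved in Section~\ref{sec:rec}, adapts the Poisson bootstrap of \cite{HJJ2,BJL}, with the trimmed paths of \cite{BFJJT}.

\section{Proof of Proposition \ref{prop:compare}: the derivative formula}\label{sec:derivative}

Let $|v|$ be the depth of $v$ and $v^-$ its parent. For $p<1/2$, a walk from $v\ne\rt$ hits $v^-$ with probability $\rho$. The results of this section hold on any tree without leaves.

\subsection{The truncated model}
Fix $s\in(0,1)$. In this section and the next, a walk at the root jumps to a cemetery $\dagger$ with probability $s$, and otherwise to a uniform child. \emph{Success} is the event that an awake frog reaches $\dagger$. In the full model its probability is $1-\E(1-s)^V$.

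Given $L\ge2$ and $r\in[\rho,1)$, delete all frogs at depths greater than $L$, and modify those at depth $L$. On waking, a frog at depth $L$ does nothing with probability $1-r$, and with probability $r$ it performs a walk started from the parent of its vertex. Let $\Theta_L(\rho,r)$ be the probability of success. We sample all paths in advance and name each frog by its initial vertex. The set $A$ of frogs that ever wake depends only on the ranges of the paths. The event $\{x\in A\}$ does not depend on the path of $x$.

\begin{lemma}\label{lem:trunc}
As $L\to\infty$, $\Theta_L(\rho,\rho)$ increases to $1-\E(1-s)^V$. If $r\le\rho+(1-\rho)\rho^2$, then $\Theta_L(\rho,r)\le\Theta_{L+1}(\rho,\rho)$.
\end{lemma}

\begin{proof}
The number $\Theta_L(\rho,\rho)$ is the success probability for unmodified frogs placed at depths at most $L$. Success needs only finitely many frogs, which gives the first claim.

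Now place unmodified frogs at depths at most $L+1$, and let $|x|=L$. With probability $\rho$, frog $x$ reaches $x^-$. If it does not, its first step wakes a child, whose frog reaches $x^-$ with probability $\rho^2$. Thus waking $x$ produces a walk from $x^-$ with probability $\rho+(1-\rho)\rho^2$, independently for different $x$.
\end{proof}

From now on $r$ is a smooth function of $\rho$, we write $\Theta=\Theta_L(\rho,r(\rho))$, and a dot denotes $d/d\rho$. All sums over vertices are restricted to depths at most $L$.

\subsection{The backward cluster}
A \emph{chain} from $x$ is a sequence $x=x_0,\dots,x_k$ of non-root frogs such that the path of $x_i$ visits $x_{i+1}$ for $i<k$, and the path of $x_k$ visits $\dagger$. Let $\cB$ be the set of frogs from which there is a chain. Let $\cB^x$ be the same set after frog $x$ is deleted. Success occurs exactly when the root frog hits $\cB\cup\{\dagger\}$.

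For a fixed set $B$ of non-root frogs, put $B^\dagger=B\cup\{\dagger\}$ and define
\[
h(v)=P(\text{a walk from $v$ hits }B^\dagger),\qquad u(v)=1-h(v).
\]
For $x\notin B$, let $\hat h(x)$ be the probability that the path of frog $x$ hits $B^\dagger$. Thus $\hat h(x)=h(x)$ if $|x|<L$, and $\hat h(x)=rh(x^-)\ge h(x)$ if $|x|=L$. Let $H(x,z)$ be the probability that $z$ is the first point of $B^\dagger$ on this path.

Let $C_B$ be the event that every $x\in B$ has a chain contained in $B$. It depends only on the frogs of $B$. Since
\[
\{\cB=B,\text{ no success}\}=C_B\cap\{\text{all frogs outside $B$ avoid }B^\dagger\},
\]
this event has probability
\[
Q(B)=P(C_B)\prod_{x\notin B}\bigl(1-\hat h(x)\bigr).
\]
When $Q(B)>0$, let $P^B$ be the conditional law given this event. Under $P^B$ we have $A\cap B=\emptyset$, and the frogs outside $B$ are independent. Their walks are Doob transforms: the probability of a step from $v$ to $v'$ is multiplied by $u(v')/u(v)$. Define
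\[
W_x=\frac{P^B(x\in A)}{1-\hat h(x)}\quad(x\notin B),
\qquad
\lambda_z=\sum_{x\notin B}W_xH(x,z)\quad(z\in B).
\]
For a function $F$ of $B$, write $\langle F\rangle=\sum_{B:\,Q(B)>0}Q(B)F(B)$.

We claim that for $x\ne\rt$ and $x\notin B$,
\begin{equation}\label{eq:weight}
P(\cB^x=B,\ x\in A,\text{ no success without frog }x)=Q(B)W_x,
\end{equation}
where the right side is read as $0$ if $Q(B)=0$. Indeed, multiplying the left side by $1-\hat h(x)$ gives $Q(B)P^B(x\in A)$. If $\hat h(x)=1$, then $|x|<L$ and any frog that visits $x$ hits $B^\dagger$, so both sides vanish.

On the event in \eqref{eq:weight}, success occurs exactly when frog $x$ hits $B^\dagger$. If none of these events occurs, the path of $x$ does not affect the outcome. For the root frog, $P(\cB=B)=Q(B)W_\rt$ unless $u(\rt)=0$, and in that case $h(\rt)=1$ for all $\rho$. The probability $\Theta$ is multilinear in the laws of the finitely many ranges. The product rule therefore gives
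\begin{equation}\label{eq:russo}
\dot\Theta=\Bigl\langle\sum_{x\notin B}W_x\,\frac{d}{d\rho}\hat h(x)\Bigr\rangle ,
\end{equation}
with $B$ held fixed in the derivative.

\subsection{Differentiating a hitting probability}
Define an average of $h$ along the ancestral line by
\begin{equation}\label{eq:w}
w(v)=(1-\rho)h(v)+\rho\,w(v^-),
\end{equation}
with the convention $w(\rt^-)=(1-s)w(\rt)$. Then $0\le w(\rt)\le h(\rt)$, so $0\le w\le1$. Since $h(v)\ge\rho h(v^-)$, induction also gives
\begin{equation}\label{eq:wh}
w(v)\le(|v|+1)h(v).
\end{equation}

\begin{lemma}\label{lem:deriv}
For $x\notin B$ with $|x|<L$,
\[
(1-\rho)\dot h(x)=w(x^-)-\sum_{z\in B}H(x,z)\,w(z^-).
\]
\end{lemma}

\begin{proof}
Let $\mathsf P$ be the kernel of the walk on depths at most $L$, where from depth $L$ the walk moves to the parent with probability $\rho$ and is otherwise killed. Put $J(v)=w(v^-)$ and $J(\dagger)=0$. We check that $(1-\rho)\dot h-J$ is $\mathsf P$-harmonic at every $v\notin B^\dagger$.

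Suppose $0<|v|<L$, and let $\bar h(v)$ be the average of $h$ over the children of $v$. Differentiating $h(v)=ph(v^-)+q\bar h(v)$, with $\dot p=q^2$, gives
\[
(\dot h-\mathsf P\dot h)(v)=q^2\bigl(h(v^-)-\bar h(v)\bigr)=q\bigl(h(v^-)-h(v)\bigr).
\]
By \eqref{eq:w} and $p=q\rho$,
\[
(J-\mathsf PJ)(v)=w(v^-)-p\,w(v^{--})-q\,w(v)=q(1-\rho)\bigl(h(v^-)-h(v)\bigr).
\]
If $|v|=L$, then $h(v)=\rho h(v^-)$, and the two expressions equal $h(v^-)$ and $(1-\rho)h(v^-)$ respectively. At the root both vanish. This proves harmonicity. The boundary values are $-w(z^-)$ at $z\in B$ and $0$ at $\dagger$. The finite chain is almost surely absorbed or killed, and the formula follows.
\end{proof}

Set $I(x)=w(x^-)$ for $|x|<L$, and $I(x)=(1-\rho)\dot r\,h(x^-)$ for $|x|=L$. For a frog at depth $L$ with $W_x>0$, apply Lemma~\ref{lem:deriv} at $x^-$ and discard the nonnegative term $r\,w(x^{--})$. Then \eqref{eq:russo} yields
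\begin{equation}\label{eq:gainloss}
(1-\rho)\dot\Theta\ge\Bigl\langle\sum_{x\notin B}W_xI(x)-\sum_{z\in B}\lambda_zw(z^-)\Bigr\rangle .
\end{equation}

\subsection{Two counts of pivotal frogs}
Call a frog \emph{pivotal} if success occurs with it but not without it. The root frog is pivotal whenever success occurs. By \eqref{eq:weight}, the expected number of pivotal frogs is
\begin{equation}\label{eq:M}
M=\Theta+\Bigl\langle\sum_{x\notin B,\ x\ne\rt}W_x\hat h(x)\Bigr\rangle .
\end{equation}

Call $v$ \emph{interior} if $0<|v|<L$. For such $v$, the \emph{$v$-stopped model} is obtained by deleting frog $v$ and stopping every other frog when it first reaches $v$. Let $\kappa_v$ be the number of frogs that wake in this model and are stopped at $v$. Note that $v\in A$ if and only if $\kappa_v\ge1$.

\begin{lemma}\label{lem:count}
We have
\[
\Bigl\langle\sum_{z\in B}\lambda_z\Bigr\rangle\le M
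\qquad\text{and}\qquad
\Bigl\langle\sum_{v\notin B\text{ interior}}P^B(\kappa_v=1)\frac{h(v)}{u(v)^2}\Bigr\rangle\le M .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\sum_{z\in B}H(x,z)\le\hat h(x)$ and $\langle W_\rt h(\rt)\rangle\le\Theta$.

For the second, let $S_{x,v}$ be the event that $x$ is the only frog stopped at $v$ in the $v$-stopped model. Let $E_{x,v}$ be the event that $S_{x,v}$ occurs, the $v$-stopped model has no success, and $v\in\cB^x$. On $E_{x,v}$, no awake frog of the stopped model other than $x$ has had its path shortened. Hence there is no success without $x$, and no frog that wakes in the stopped model belongs to $\cB^x$. It follows that $x$ is pivotal and that $v$ is the first point of $\cB^x$ on its path. For fixed $x$ these events are therefore disjoint, and
\[
\sum_{x,v}P(E_{x,v})\le M.
\]

Now fix $x$, $v$, and a set $B$ that contains neither and has $Q(B)>0$. Let $F_B$ be the event that
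\begin{itemize}
\item $C_B$ and $S_{x,v}$ occur;
\item frog $x$ avoids $B^\dagger$ until it reaches $v$;
\item all frogs outside $B\cup\{x,v\}$ avoid $B^\dagger$.
\end{itemize}
To obtain $S_{x,v}\cap\{\cB=B,\text{ no success}\}$ from $F_B$, we must further require two independent walks from $v$ to avoid $B^\dagger$. They are the path of $v$ and the rest of the path of $x$. Thus
\[
P(F_B)=Q(B)P^B(S_{x,v})/u(v)^2 .
\]
The events $F_B$ are disjoint, because on $F_B$ the set $B$ is the backward cluster obtained after deleting frog $v$ and stopping frog $x$ at $v$. Given $F_B$, frog $v$ hits $B^\dagger$ with probability $h(v)$, and then $E_{x,v}$ occurs. Summing over $B$, $x$ and $v$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:compare}: the differential inequality}\label{sec:inequality}

Throughout this section $0<\rho\le2/5$. Hence $q\ge5/7$ and $pq\le10/49$.

\subsection{A vertex and its children}
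The next lemma is the only step in the proof of Proposition~\ref{prop:compare} that uses the number $20$.

\begin{lemma}\label{lem:vertex}
Let $Q(B)>0$, let $v\notin B$ be interior, and let $a,b\ge0$. Then
\begin{align*}
a\sum_{c\notin B:\,c^-=v}W_c+b\sum_{z\in B:\,z^-=v}\lambda_z
\ \ge\ &\frac{P^B(\kappa_v=1)}{u(v)}\min\Bigl\{\frac{12}7a,\frac{48}{25}qb\Bigr\}\\
&+\frac{P^B(\kappa_v\ge2)}{u(v)}\min\Bigl\{\frac{62}{25}a,\frac{14}5qb\Bigr\}.
\end{align*}
\end{lemma}

\begin{proof}
Suppose that $v$ has $d$ children and that a fraction $f$ of them lie outside $B$. Put
\[
\Delta=\Delta(f)=1-pq\bigl(f-\tfrac1{20}\bigr)\ge\tfrac{39}{49}.
\]
Condition on the $v$-stopped model. If $\kappa_v\ge1$, then frog $v$ and the continuations of the stopped frogs are $\kappa_v+1$ independent Doob walks from $v$. All of them are performed by awake frogs. We use $n=2$ of these walks if $\kappa_v=1$, and $n=3$ if $\kappa_v\ge2$.

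For a child $c\notin B$, set $\xi_c=u(c)/u(v)$. Harmonicity of $u$ at $v$ gives $\sum_c\xi_c\le d/q$. A Doob walk at $v$ steps to $c$ with probability $q\xi_c/d$, and it makes the two-step loop $v,c,v$ with probability $pq/d$. Allow any number of such loops through the other $fd-1$ children outside $B$. This shows that the walk visits $c$ with probability at least $\varepsilon_c=q\xi_c/(d\Delta)$. Since $1-(1-\varepsilon)^n\ge n\varepsilon-\binom n2\varepsilon^2$,
\[
\sum_c\frac{1-(1-\varepsilon_c)^n}{\xi_c}
\ge\frac{nq}{\Delta}\Bigl(f-\frac{n-1}{2d\Delta}\Bigr)^+
\ge X_n:=\frac{nq(f-f_n)^+}{\Delta},
\qquad f_n:=\frac{49(n-1)}{1560}.
\]
Using $W_c\ge P^B(c\in A)/u(c)$, we get
\begin{equation}\label{eq:X}
u(v)\sum_{c\notin B:\,c^-=v}W_c\ge P^B(\kappa_v=1)X_2+P^B(\kappa_v\ge2)X_3 .
\end{equation}

Next, for $x\notin B\cup\{v\}$,
\begin{align*}
W_x\,P(\text{frog $x$ reaches $v$ before }B^\dagger)
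&=\frac{P^B(x\in A)\,P^B(\text{the path of $x$ visits }v)}{u(v)}\\
&\ge\frac{P^B(x\text{ is counted in }\kappa_v)}{u(v)} .
\end{align*}
Also $W_v=P^B(\kappa_v\ge1)/u(v)$. An unconditioned walk from $v$ makes some two-step loops and then steps to a child in $B$ with probability $q(1-f)/(1-pqf)\ge q(1-f)/\Delta$. With $Y_n=nq(1-f)/\Delta$, it follows that
\begin{equation}\label{eq:Y}
u(v)\sum_{z\in B:\,z^-=v}\lambda_z\ge P^B(\kappa_v=1)Y_2+P^B(\kappa_v\ge2)Y_3 .
\end{equation}

Finally, let $\alpha_n=nq(1-f_n)/\Delta(1)$ and $\beta_n=nq(1-f_n)/\Delta(f_n)$. If $f\ge f_n$, then $X_n/\alpha_n+Y_n/\beta_n=1$ because $\Delta$ is affine. If $f<f_n$, then $Y_n\ge\beta_n$ because $Y_n$ decreases in $f$. In both cases $aX_n+bY_n\ge\min\{a\alpha_n,b\beta_n\}$.

The ratio $q/\Delta(1)=(1/q-19p/20)^{-1}$ decreases in $p$, so it is at least $70/79$. Moreover $\Delta(f_2)<1.004$ and $\Delta(f_3)\le1$. Therefore
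\[
\alpha_2>1.716>\tfrac{12}7,\qquad
\alpha_3>2.49>\tfrac{62}{25},\qquad
\beta_2>\tfrac{48}{25}q,\qquad
\beta_3>\tfrac{14}5q .
\]
Together with \eqref{eq:X} and \eqref{eq:Y}, this proves the lemma.
\end{proof}

\subsection{The choice of weights}
Set
\[
\gamma=\tfrac{12}7,\qquad\theta=\gamma-1,\qquad\sigma=1-\gamma\rho,\qquad
\delta=\frac{4+5\rho}{16},\qquad\tau(w)=\min\{w,1-\delta\}.
\]
Then $\sigma\ge11/35$ and $\theta+\sigma=\gamma(1-\rho)$.

\begin{lemma}\label{lem:numbers}
Let $h\in[0,1)$ and $w_-\in[0,1]$. Put
\[
u=1-h,\quad w=(1-\rho)h+\rho w_-,\quad b=\theta+\sigma(1-w),\quad R=\gamma w-(w_--1+\delta)^+ .
\]
Then
\begin{align*}
&\text{\rm(a)}\ \ \tfrac{62}{25}\tau(w)\ge R+\tfrac h{16},
&&\text{\rm(b)}\ \ \tfrac{14}5qb\ge R+\tfrac h{16},\\
&\text{\rm(c)}\ \ \tfrac{12}7\tau(w)\ge R-\tfrac{h^2}{16u},
&&\text{\rm(d)}\ \ \tfrac{48}{25}qb\ge R-\tfrac{h^2}{16u}.
\end{align*}
\end{lemma}

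\begin{proof}
Since $\gamma\rho<1$, the maximum of $R$ over $w_-$ is attained at $w_-=1-\delta$. Thus
\begin{equation}\label{eq:R}
R\le\gamma\bigl((1-\rho)h+\rho(1-\delta)\bigr)\le\gamma(1-\rho\delta).
\end{equation}
We also use the following fact for $k,l\ge0$:
\begin{equation}\label{eq:quad}
k(4k+1)\le l\quad\Longrightarrow\quad k-lu\le\frac{h^2}{16u}.
\end{equation}
It holds because the quadratic $(1-u)^2-16u(k-lu)$ then has nonpositive discriminant.

(a) If $w\le1-\delta$, use $R\le\gamma w$ and $w\ge3h/5$. Otherwise, by \eqref{eq:R}, it suffices that
\[
\delta\bigl(\tfrac{62}{25}-\gamma\rho\bigr)\le\tfrac{62}{25}-\gamma-\tfrac1{16}.
\]
The left side is a concave quadratic in $\rho$ whose maximum is less than $0.68$. The right side exceeds $0.70$.

(b) The left side minus the right side decreases in $h$, so we may take $h=1$. As a function of $w_-$, it decreases on $[0,1-\delta]$ and is affine on $[1-\delta,1]$. At $w_-=1$ it equals
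\[
\frac2{1+\rho}+\frac{4+5\rho}{16}-\frac{199}{112},
\]
and at $w_-=1-\delta$ it equals
\[
\frac{125-363\rho+358\rho^2-540\rho^3}{560(1+\rho)} .
\]
The first expression and the numerator of the second both decrease on $[0,2/5]$. Their values at $\rho=2/5$ are $3/112$ and $63/25$, which are positive.

(c) If $w\le1-\delta$, use $R\le\gamma w$. Otherwise \eqref{eq:R} gives $R-\gamma\tau(w)\le\gamma(1-\rho)(\delta-u)$. By \eqref{eq:quad}, it suffices that $\delta+4\gamma(1-\rho)\delta^2\le1$. The left side increases on $[0,2/5]$ and is less than $0.96$ at $\rho=2/5$.

(d) Let $R_1$ and $b_1$ be the values of $R$ and $b$ at $h=1$, with the same $w_-$. Then $R=R_1-\gamma(1-\rho)u$ and $b=b_1+\sigma(1-\rho)u$. The proof of (b) gives $\frac{48}{25}qb_1\ge\frac{24}{35}(R_1+\frac1{16})$. Also $R_1\le\gamma(1-\rho/4)$ by \eqref{eq:R}, and $\gamma+\frac{48}{25}q\sigma>2.14$. Hence
\[
R-\tfrac{48}{25}qb\le\tfrac{11}{35}\gamma\bigl(1-\tfrac\rho4\bigr)-\tfrac3{70}-2.14(1-\rho)u .
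\]
The right side is affine in $\rho$. It is at most $0.5-2.14u$ at $\rho=0$, and at most $0.45-1.28u$ at $\rho=2/5$. Both bounds satisfy the hypothesis of \eqref{eq:quad}.
\end{proof}

\subsection{Summing over the tree}

\begin{lemma}\label{lem:diffineq}
If $\rho\le r<1$ and $\dot r=12L$, then $\dot\Theta\ge-6\Theta$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:gainloss} by $\sigma$, and add the following three quantities to its right side:
\begin{gather*}
(\theta+\sigma)\Bigl(\Bigl\langle\sum_{z\in B}\lambda_z\Bigr\rangle-M\Bigr),
\qquad
\frac1{16}\Bigl(\Bigl\langle\sum_{v\notin B\text{ interior}}P^B(\kappa_v=1)\frac{h(v)}{u(v)^2}\Bigr\rangle-M\Bigr),\\
\Bigl\langle\sum_{v\notin B\text{ interior}}\tau(w(v))\sum_{c\notin B:\,c^-=v}W_c
-\sum_{x\notin B,\ x\ne\rt}\tau(w(x^-))W_x\Bigr\rangle .
\end{gather*}
The first two are nonpositive by Lemma~\ref{lem:count}. The third is nonpositive because each positive term also appears among the negative ones.

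Put $c_0=\theta+\sigma+\frac1{16}<2$ and substitute \eqref{eq:M} for $M$. Discard $\sigma W_\rt I(\rt)$ and the terms $\lambda_z$ with $z^-=\rt$, whose total coefficients are nonnegative. We obtain
\begin{equation}\label{eq:sum}
\sigma(1-\rho)\dot\Theta\ge-c_0\Theta+\Bigl\langle\sum_{v\notin B,\ v\ne\rt}\Lambda_v\Bigr\rangle .
\end{equation}
Here, for $|v|=L$,
\[
\Lambda_v=W_v\bigl[\sigma I(v)-\tau(w(v^-))-c_0\hat h(v)\bigr],
\]
and for interior $v$,
\begin{align*}
\Lambda_v={}&\tau(w(v))\sum_{c\notin B:\,c^-=v}W_c
+\bigl(\theta+\sigma(1-w(v))\bigr)\sum_{z\in B:\,z^-=v}\lambda_z
+P^B(\kappa_v=1)\frac{h(v)}{16u(v)^2}\\
&-W_v\bigl[\tau(w(v^-))-\sigma w(v^-)+c_0h(v)\bigr].
\end{align*}
We show that every $\Lambda_v$ is nonnegative.

If $|v|=L$, then $\sigma(1-\rho)\ge33/175$ gives $\sigma I(v)\ge2L\,h(v^-)$. By \eqref{eq:wh}, $\tau(w(v^-))\le L\,h(v^-)$, while $c_0\hat h(v)\le2h(v^-)$. Since $L\ge2$, we have $\Lambda_v\ge0$.

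If $v$ is interior, use the notation of Lemma~\ref{lem:numbers} with $h=h(v)$ and $w_-=w(v^-)$. The last bracket equals $R+h/16$, and $W_v=P^B(\kappa_v\ge1)/u$. By Lemma~\ref{lem:vertex} and the identity $h/u-h=h^2/u$,
\begin{align*}
u\Lambda_v\ge{}&P^B(\kappa_v=1)\Bigl[\min\bigl\{\tfrac{12}7\tau(w),\tfrac{48}{25}qb\bigr\}-R+\frac{h^2}{16u}\Bigr]\\
&+P^B(\kappa_v\ge2)\Bigl[\min\bigl\{\tfrac{62}{25}\tau(w),\tfrac{14}5qb\bigr\}-R-\frac h{16}\Bigr].
\end{align*}
Both brackets are nonnegative by Lemma~\ref{lem:numbers}. The claim now follows from \eqref{eq:sum}, because
\[
\frac{c_0}{\sigma(1-\rho)}=\frac\gamma\sigma+\frac1{16\sigma(1-\rho)}\le\frac{60}{11}+\frac{175}{528}<6 .\qedhere
\]
\end{proof}

\subsection{Removing the truncation}
The condition $\dot r=12L$ allows only an increase of order $1/L$ in $\rho$ for each added level. This is enough, because the harmonic series diverges.

\begin{proof}[Proof of Proposition \ref{prop:compare}]
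Fix $0<\rho<\rho'\le2/5$ and $L_0\ge2$. Define
\[
\rho_{L_0}=\rho,\qquad\rho_{L+1}=\min\Bigl\{\rho',\ \rho_L+\frac{\rho^2}{20L}\Bigr\}.
\]
Then $\rho_L=\rho'$ for all large $L$. For $t\in[\rho_L,\rho_{L+1}]$, let $r(t)=\rho_L+12L(t-\rho_L)$. We have
\[
t\le r(t)\le\rho_L+\tfrac35\rho^2\le t+(1-t)t^2<1 .
\]
Lemmas~\ref{lem:trunc} and~\ref{lem:diffineq} give
\[
\Theta_{L+1}(\rho_{L+1},\rho_{L+1})
\ge\Theta_L\bigl(\rho_{L+1},r(\rho_{L+1})\bigr)
\ge e^{-6(\rho_{L+1}-\rho_L)}\Theta_L(\rho_L,\rho_L).
\]
Iterating, we find $1-\E_{p'}(1-s)^V\ge e^{-6(\rho'-\rho)}\Theta_{L_0}(\rho,\rho)$. Now let $L_0\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:rec}: recurrence for $p\ge2/7$}\label{sec:rec}

For $p\ge1/2$ the first frog alone returns infinitely often, so assume $2/5\le\rho<1$. A \emph{uniform ray} from $v$ is a path that repeatedly moves to a uniform child. The choices of children made by a walk are independent of its sequence of depths. Hence a walk from $v$ that never hits $v^-$ covers a uniform ray from $v$. Likewise, the root frog covers a uniform ray from $\rt$.

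For $v\ne\rt$, wake the frogs on an independent uniform ray from $v$. Run the model in the subtree rooted at $v$, stopping frogs when they reach $v^-$. Let $N_v$ be the number of stopped frogs, and let $\varphi_v(t)=\E(1-t)^{N_v}$. It suffices to show that $N_v=\infty$ almost surely for every $v$. Put $t_*=19/20$ and consider the statement
\begin{equation}\label{eq:boot}
\varphi_v(t)\le e^{-\mu t}\qquad\text{for all }v\ne\rt\text{ and }0<t\le t_* .
\end{equation}
It is true for $\mu=0$. We show that if it holds for $\mu$, then it holds for $\mu+1/20$. This forces $\varphi_v(t)=0$, as required.

Fix $v$, with $d$ children, and mark each frog that reaches $v^-$ independently with probability $t$. The initial ray passes through a child $c_*$. Including frog $v$, it supplies $N_{c_*}+1$ independent walkers at $v$. Each of them reaches $v^-$ with probability $\rho$, and otherwise covers a uniform ray from $v$.

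For every other child $c$, sample in advance the ray from $c$ to be used by the first of these walkers whose ray enters $c$. This ray would send $N_c$ frogs to $v$. Call $c$ \emph{good} if one of them would go on to $v^-$ and be marked. The children are good independently, each with probability
\[
1-\varphi_c(\rho t)\ge1-e^{-\mu\rho t}.
\]
The number of good children divided by $d$ therefore dominates $t_*Z$, where $Z$ is an average of $d-1$ independent Bernoulli$(1-e^{-\mu\rho t})$ variables. Given the good children, each of the $N_{c_*}+1$ walkers independently causes a mark with probability at least
\[
y=\rho t+(1-\rho)t_*Z\le t_*.
\]
By \eqref{eq:boot}, and writing $m=\mu+1$,
\[
\varphi_v(t)\le\E\bigl[(1-y)e^{-\mu y}\bigr]\le\E e^{-my}.
\]

By Jensen's inequality, the last expectation can only increase if $Z$ is replaced by an average of $19$ such variables. With $a=(1-\rho)/20$, this gives
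\[
\log\varphi_v(t)\le\Psi(t):=-m\rho t+19\log\bigl[e^{-am}+(1-e^{-am})e^{-\mu\rho t}\bigr].
\]
The function $\Psi$ is convex and $\Psi(0)=0$, so $\Psi(t)/t\le\Psi(t_*)/t_*$. Using $19a=(1-\rho)t_*$ and $e^x-1\le xe^x$, we have
\begin{align*}
\frac{\Psi(t_*)}{t_*}
&=-m+\frac{19}{t_*}\log\bigl[1+(e^{am}-1)e^{-\mu\rho t_*}\bigr]\\
&\le-m+(1-\rho)e^{\rho}\,m\,e^{-(\rho-1/20)m}
\le-m+\frac{(1-\rho)e^{\rho-1}}{\rho-1/20}.
\end{align*}
The last fraction decreases in $\rho$ and is less than $19/20$ at $\rho=2/5$. Thus \eqref{eq:boot} holds for $\mu+1/20$. This proves Proposition~\ref{prop:rec}, and with it Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:example}: a tree with several transitions}\label{sec:example}

The idea is to store many frogs in finite branches whose far ends are hard to reach when the drift is strong. Let $C=10^5$. We will choose $n$ large, then $d$ large, and set $K=Cd>n$.

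Start from $\mathbb T_d$, which we call the backbone. Give each backbone vertex $v$ one more child $y_1$, which begins a path $y_1,\dots,y_K$ ending in a leaf. Attach $19$ further leaves to each of $y_1,\dots,y_n$. We call the finite subtree rooted at $y_1$ the \emph{pocket} of $v$. Observed on the backbone, a walk has ratio $\rho(d+1)/d$ of upward to downward probabilities. In particular, a single walk is recurrent for $p\ge1/2$.

\subsection{Recurrence at $p=1/100$}
At each of $y_1,\dots,y_{K-1}$, the ratio of the backward to the forward probability along the path is at most $20\rho<1/2$. A frog at $y_1$ therefore reaches $y_K$ before $v$ with probability at least $1/2$. Call $v$ \emph{full} if $y_K$ is visited. The root is full with positive probability.

If $v$ is full, then the $K$ frogs on its path wake, and each of them eventually reaches $v$. Set one of them aside. For large $d$, each of the others has probability at least $1/(4d)$ of then moving directly to a backbone grandchild, stepping into its pocket, and making it full before leaving. That grandchild is uniform among $d^2$ choices. For large $d$, the mean number of distinct grandchildren filled in this way is thus at least $C/5$.

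The full vertices therefore contain a Galton--Watson process with bounded offspring of mean at least $C/5>99^2=\rho^{-2}$. With positive probability, its $k$th generation has at least a constant times $(C/5)^k$ members for every $k$. The frog set aside at each such member reaches the root with probability at least $\rho^{2k}$. These events are independent of each other and of the Galton--Watson process. By the Borel--Cantelli lemma, $P(V=\infty)>0$.

\subsection{Transience at $p=1/10$}
Send one frog into an untouched pocket and run the model there, stopping frogs at $v$. Let $\pi_n$ be the probability that $y_{n+1}$ is reached. It does not depend on $d$. We claim that $\pi_n\to0$.

For $i\le n$, group together the frogs at $y_i$ and at its leaves, and put the entering frog in the first group. Each group has at most $21$ frogs. Now $20\rho>2$, so for $i+j\le n+1$ a frog of group $i$ reaches $y_{i+j}$ before $v$ with probability at most $2^{-j}$. The maximal advances of the groups, up to $y_{n+1}$, are thus dominated by i.i.d.\ variables $(\zeta_i)_{i\in\mathbb Z}$ with $P(\zeta_i<j)=(1-2^{-j})^{21}$. The event
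\[
\{\zeta_i\le k-i\text{ for all }i\le k\}
\]
has probability $\prod_{j\ge1}(1-2^{-j})^{21}>0$. By the ergodic theorem, it occurs for some $k\ge1$ almost surely. If it occurs for some $k\in\{1,\dots,n\}$, then $y_{k+1}$ is not reached. This proves the claim.

Choose $n$ with $C\pi_n\le1/20$, and then take $d\ge20(1+20n)$ large enough for the previous subsection. One entry into a pocket returns on average at most
\[
1+20n+\pi_nK\le d/10
\]
frogs to $v$. This bound still holds if some frogs have already left the pocket.

The value of $V$ does not depend on the order in which frogs move. We may therefore run the model in rounds. In each round, every frog awake at its start makes one step from the backbone, one frog at a time. An entry into a pocket is completed at once, with all the frogs involved returning to $v$. Give a frog at backbone depth $k$ the weight $\vartheta^k$, where $\vartheta=\sqrt{p/(2q)}$. An upward step wakes no frog, and a downward backbone step wakes at most one. A step from a non-root vertex thus multiplies the expected weight by at most
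\[
\frac p\vartheta+2q\vartheta+\frac1{10}=2\sqrt{2pq}+\frac1{10}<0.95 .
\]
From the root the factor is at most $2\vartheta+1/10<0.95$. The expected total weight after $k$ rounds is therefore at most $0.95^k$. Each frog at the root has weight $1$, so $\E V<\infty$. \qed

\end{document}
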